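\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\mx}{\mathbf x}
\newcommand{\bV}{\mathbf V}
\newcommand{\Gm}{\mathbb G_m}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\maxinv}{maxinv}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\title{Resolution by weighted blow-ups from one Jacobian inequality}
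\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An ideal on a smooth variety in characteristic zero has a unique maximal admissible weighted centre. This centre is functorial, and blowing it up repeatedly resolves singularities. These results are due to Abramovich--Temkin--W\l{}odarczyk and McQuillan, and were recently reproved by Brais. We derive them from one inequality: an $r\times r$ Jacobian determinant, computed in any parameters, lowers the weighted order by at most the sum of the $r$ largest weights. The iterated Jacobians of the ideal cut out a canonical convex set of weights, whose lexicographically least point gives the invariant. The proof needs no coefficient ideals, no restriction to subvarieties, and no lemma for exchanging the parameters of a centre. Both of Brais's methods for computing the centre follow as corollaries.
\end{abstract}

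\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Hironaka's resolution theorem \cite{Hir64} has a particularly direct form once weighted blow-ups are allowed. Abramovich--Temkin--W\l{}odarczyk \cite{ATW24} and McQuillan \cite{McQ20} showed that a singular subvariety of a smooth variety has a best weighted centre, and that blowing up this centre improves the singularities at once. The argument has since been simplified by W\l{}odarczyk \cite{Wlo22}, Temkin \cite{Tem25} and Brais \cite{Bra25}; see also the lectures \cite{Abr25}.

The main difficulty is that two competing centres are written in unrelated parameters. The proofs of \cite{Wlo22,Tem25,Bra25} deal with this by changing the parameters of the competitor, one at a time, until they match those of the centre being constructed. They then run through the construction again to prove semicontinuity, functoriality and the drop of the invariant. In this paper we use operations that respect every centre, whatever its parameters. A single comparison statement, Proposition~\ref{prop:compare}, then gives all three properties.

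\subsection{Centres and the main theorems}
Let $Y$ be a smooth variety of dimension $n$ over a field $\Bbbk$ of characteristic zero. Let $X=V(\cI)\subset Y$ be a non-empty, nowhere dense closed subscheme.

A \textbf{weight} is a vector $w\in\mathbb R^n$ with $w_1\geq\dots\geq w_n\geq0$. Its \textbf{length} $k$ is the number of non-zero entries. A weight and a system of parameters $\mx=(x_1,\dots,x_n)$ define a filtration $\cF(\mx,w)$ by the ideals
\[
\cF_t(\mx,w):=(\mx^\alpha: w\cdot\alpha\geq t),\qquad t\in\mathbb R,
\]
which does not depend on $x_{k+1},\dots,x_n$. A \textbf{centre at $p$} is a filtration of $\cO_{Y,p}$ of this form, with $\mx$ vanishing at $p$. A \textbf{centre on $Y$} of weight $w$ is a filtration of $\cO_Y$ which is locally either $\cF(\mx,w)$ or \textbf{trivial}, meaning that all its ideals are $(1)$. Its \textbf{support} is the smooth closed subvariety given locally by $V(x_1,\dots,x_k)$.

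A centre $\cF$ is \textbf{admissible} if $\cI\subset\cF_1$. Its \textbf{invariant} is $(a_1,\dots,a_k):=(1/w_1,\dots,1/w_k)$. Invariants are ordered lexicographically after padding with $\infty$. Thus \emph{a larger invariant means a lexicographically smaller weight}. We call $\cF$ \textbf{marked} if $dw_1,\dots,dw_k$ are integers with greatest common divisor $1$ for some integer $d>0$. These are the marked centres $(x_1^{a_1},\dots,x_k^{a_k})$ of \cite{Bra25}, with the index of the filtration divided by $d$.

We prove the following three theorems. The first is \cite[Theorem~5.3.1]{ATW24} and \cite[Theorem~3.1.1]{Bra25}; as Brais points out, it can also be extracted from \cite{BM97}.

\begin{maintheorem}\label{thm:A}
The invariants of the admissible centres at a point $p\in X$ have a maximum, and exactly one admissible centre attains it. This centre is marked.
\end{maintheorem}

It is called the \textbf{associated centre at $p$}, and its invariant is denoted by $\inv(p)$.

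\begin{maintheorem}\label{thm:B}
The invariant has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Its values lie in a well-ordered set that depends only on $n$.
\item If $X$ has pure codimension $m$, then $\inv(p)\geq(1,\dots,1)$, with $m$ entries. Equality holds if and only if $X$ is smooth at $p$.
\item It is upper semicontinuous and attains a maximum $\maxinv_X$. The locus $Z$ where it does so is the support of a centre on $Y$, called the \textbf{associated centre}, whose stalk at each $p\in Z$ is the associated centre at $p$.
\item The invariant and the associated centre at a point are preserved by pullback along smooth morphisms $\pi:Y'\to Y$. The associated centre of $X$ pulls back to that of $\pi^{-1}(X)$ if the image of $\pi$ meets $Z$, and to the trivial filtration otherwise.
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}\label{thm:C}
On the proper transform of $X$ under the weighted blow-up of the associated centre, the invariant is everywhere less than $\maxinv_X$.

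Suppose that $X$ has pure codimension, and blow up associated centres for as long as the transform of $X$ is singular. This process ends with smooth Deligne--Mumford stacks $X_N\subset Y_N$. The morphism $Y_N\to Y$ is proper and is an isomorphism outside the singular locus of $X$, so $X_N\to X$ is a resolution when $X$ is reduced. The sequence commutes with smooth pullback, up to omitting trivial blow-ups.
\end{maintheorem}

\subsection{Jacobians as obstructions to admissibility}
Suppose we know the weight $u$ of an admissible centre, but not its parameters. The elements of $\cI$ have weighted order at least $1$. An $r\times r$ Jacobian determinant differentiates in $r$ \emph{distinct} directions, so it costs at most $u_1+\dots+u_r$. Every iterated Jacobian $g$ of elements of $\cI$ therefore has order at least $\lambda(u)$, where $\lambda$ is an affine function that depends only on how $g$ was formed. If $g(p)\neq0$, then $\lambda(u)\leq0$.

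These linear inequalities define a closed convex set $P(p)$, without any choices. We show that its lexicographically least point is the weight of an admissible centre whose parameters are themselves iterated Jacobians. We call such parameters a \emph{witness}. Being a witness is expressed by finitely many identities. They continue to hold near $p$, after smooth pullback, and on the weighted blow-up, and this yields the global statements.

\subsection{Origins of the ingredients}
The Jacobian inequality is elementary and known. It is recorded by Lapointe--Matviichuk--Pym--Zupancic \cite[Section~2]{LMPZ26}, in their study of weighted blow-ups of Poisson structures. The tilting of a hyperplane in Lemma~\ref{lem:tilt}, and the choice of the next parameter as a derivative, are taken from Method~1 of \cite{Bra25}, which builds on \cite{Sch14,AQS24}. The idea of proving the drop on the degeneration to the normal cone is W\l{}odarczyk's \cite{Wlo22}. The idea of enlarging $\cI$ until it becomes a centre is explicit in \cite{Tem25}, where it is traced to W\l{}odarczyk.

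Iterating only $1\times1$ Jacobians gives the differential saturation of \cite{EV07,Kaw07}. Larger determinants are iterated in Thom--Boardman theory \cite{Boa67} and in Kohn's multiplier algorithm \cite{Koh79}. Witnesses resemble the boundary systems with which Catlin computes his multitype \cite{Cat84}. To the best of our knowledge, what is new here is the set $P(p)$ and the resulting proof of Theorems~\ref{thm:A}--\ref{thm:C}.

\subsection{Overview of the paper}
Section~\ref{sec:jac} introduces Jacobians and witnesses. Section~\ref{sec:blow} lifts witnesses to weighted blow-ups and reduces Theorem~\ref{thm:C} to the results of the next two sections. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Sections~\ref{sec:local} and~\ref{sec:global}, which do not use Section~\ref{sec:blow}. There we also recover Methods~1 and~2 of \cite{Bra25}, although the main theorems do not depend on them. Section~\ref{sec:comparison} compares the proof with earlier ones. Apart from standard algebraic geometry, we quote only the general facts about stack-theoretic Proj listed in \S\ref{subsec:blow}.

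\subsection*{Conventions}
Schemes and stacks are separated and of finite type over $\Bbbk$, and smooth varieties have pure dimension. Points are closed. Functions $x_1,\dots,x_j$ are \textbf{parameters} on an open set if $dx_1\wedge\dots\wedge dx_j$ vanishes nowhere on it. They form a \textbf{system} if $j=n$, and are \textbf{centred at $p$} if they vanish at $p$. The vector fields dual to a system $\mx$ are $\partial_1,\dots,\partial_n$, and $e_l$ is the $l$th unit multi-index. Weights are padded with zeros when necessary, and inequalities between weights are always lexicographic.

\section{Centres and Jacobians}\label{sec:jac}

\subsection{The Jacobian inequality}
Let $\mx$ be a system of parameters centred at $p$, and let $\cF=\cF(\mx,w)$. We have $\cF_t\cF_{t'}\subset\cF_{t+t'}$, and $\cF_t$ lies in the maximal ideal $\mathfrak m_p$ exactly when $t>0$. In that case its image in $\mathfrak m_p/\mathfrak m_p^2$ has dimension $\#\{i:w_i\geq t\}$, so $\cF$ determines $w$.

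Membership in an ideal can be tested in the completion $\Bbbk(p)[\![\mx]\!]$, where the coefficient of $\mx^\alpha$ in $g$ is $\partial^\alpha g(p)/\alpha!$. Hence
\begin{equation}\label{eq:taylor}
g\in\cF_t(\mx,w)\iff \partial^\alpha g(p)=0\text{ whenever }w\cdot\alpha<t.
\end{equation}
This is our essential use of characteristic zero. In particular, $\cF(\mx,w)$ is admissible at $p$ if and only if $w\cdot\alpha\geq1$ for every $\alpha$ in
\[
\Newt(\mx):=\{\alpha:\partial^\alpha f(p)\neq0\text{ for some }f\in\cI_p\}.
\]

An \textbf{$r$-vector field}, for $r\geq1$, is a local section $\xi$ of $\bigwedge^rT_Y$. We write $\xi(g_1,\dots,g_r)$ for its pairing with $dg_1\wedge\dots\wedge dg_r$. For $\xi=D_1\wedge\dots\wedge D_r$, this is $\det(D_ig_l)$. Put $\sigma_r(w):=w_1+\dots+w_r$.

\begin{lemma}[Jacobian inequality]\label{lem:ineq}
Let $\cG$ be a centre at $p$ of weight $w$, and let $\xi$ be any $r$-vector field near $p$. If $g_i\in\cG_{t_i}$ for $i\leq r$, then
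\[
\xi(g_1,\dots,g_r)\in\cG_{t_1+\dots+t_r-\sigma_r(w)}.
\]
\end{lemma}
\begin{proof}
Work in parameters that define $\cG$. The Leibniz rule gives $\partial_i\cG_t\subset\cG_{t-w_i}$. The function $\xi(g_1,\dots,g_r)$ is an $\cO_{Y,p}$-linear combination of products $(\partial_{i_1}g_1)\cdots(\partial_{i_r}g_r)$ with $i_1,\dots,i_r$ distinct. For such indices, $w_{i_1}+\dots+w_{i_r}\leq\sigma_r(w)$.
\end{proof}

We apply this by writing partial derivatives as Jacobians. In any system $\mx$,
\begin{equation}\label{eq:partial}
\partial_lg=(\partial_1\wedge\dots\wedge\partial_{r-1}\wedge\partial_l)(x_1,\dots,x_{r-1},g)\qquad\text{for }1\leq r\leq l.
\end{equation}
For a weight $w$ of length $k$ and $0\leq j\leq k$, set
\[
w^{(j)}:=(w_1,\dots,w_j,w_{j+1},\dots,w_{j+1}).
\]
Its $l$th entry is $w_{\min(l,j+1)}$, and $w^{(k)}=w$.

\begin{corollary}\label{cor:rigid}
Let $\cG$ be a centre at $p$ whose weight $w$ has length $k$, and let $j\leq k$. Let $\mx$ be any system centred at $p$ with $x_i\in\cG_{w_i}$ for $i\leq j$. Then
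\[
\partial^\alpha\cG_t\subset\cG_{t-w^{(j)}\cdot\alpha}\qquad\text{and}\qquad\cG_t\subset\cF_t(\mx,w^{(j)}).
\]
If $j=k$, then $\cG=\cF(\mx,w)$.
\end{corollary}
\begin{proof}
Lemma~\ref{lem:ineq} and \eqref{eq:partial}, with $r=\min(l,j+1)$, give $\partial_l\cG_t\subset\cG_{t-w_r}$. This proves the first inclusion, and the second follows by \eqref{eq:taylor}. If $j=k$, then $\mx^\alpha\in\cG_{w\cdot\alpha}$ for all $\alpha$, which gives the reverse inclusion.
\end{proof}

\subsection{The Jacobians of an ideal}
\begin{definition}\label{def:jac}
A \textbf{Jacobian of $\cI$} on an open set $U$ is a pair $(g,\lambda)$ obtained in finitely many steps from the rules below. Here $g\in\cO(U)$, and the \textbf{degree} $\lambda$ is an affine function of a variable weight $u$.
\begin{enumerate}
\item If $f\in\cI(U)$, then $(f,1)$ is a Jacobian.
\item If $(g_1,\lambda_1),\dots,(g_r,\lambda_r)$ are Jacobians and $\xi$ is an $r$-vector field on $U$, then
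\[
\bigl(\xi(g_1,\dots,g_r),\ \lambda_1+\dots+\lambda_r-\sigma_r\bigr)
\]
is a Jacobian.
\end{enumerate}
A Jacobian has \textbf{level $\leq j$} if it can be obtained using only $r\leq j$. For $p\in X$, we set
\[
P(p):=\{\text{weights }u:\ \lambda(u)\leq0\text{ for every Jacobian $(g,\lambda)$ near $p$ with }g(p)\neq0\}.
\]
\end{definition}

By induction on the rules, the degree of a Jacobian of level $\leq j$ has integer coefficients, depends only on $u_1,\dots,u_j$, and is non-increasing in each of them.

\begin{lemma}\label{lem:P}
Let $\cG$ be an admissible centre at $p\in X$, of weight $u$. Then $g\in\cG_{\lambda(u)}$ for every Jacobian $(g,\lambda)$ near $p$, and $u\in P(p)$. Moreover, $P(p)$ has a least element.
\end{lemma}
\begin{proof}
The first claim follows from Lemma~\ref{lem:ineq} by induction on the rules. It implies the second, since $\cG_t\subset\mathfrak m_p$ for $t>0$. The set $P(p)$ is closed, and it contains $(1,\dots,1)$ because $\cI_p\subset\mathfrak m_p$. Its intersection with $\{u_1\leq1\}$ is thus compact and non-empty. On this intersection, minimise $u_1$, then $u_2$, and so on.
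\end{proof}

From now on we write
\[
w(p):=\min P(p).
\]

\subsection{Witnesses}
\begin{definition}
Let $w$ be a weight of length $k$, and let $0\leq j\leq k$. A \textbf{$j$-witness for $w$} on $U$ is a sequence of parameters $x_1,\dots,x_j$ on $U$ such that, for each $i\leq j$, there is a Jacobian $(x_i,\lambda_i)$ on $U$ of level $\leq i$ with $\lambda_i(w)=w_i$. A \textbf{witness} is a $k$-witness.
\end{definition}

A witness is not required to vanish at any given point.

\begin{proposition}[Comparison]\label{prop:compare}
Let $x_1,\dots,x_k$ be a witness for $w$ near $q\in X$. Then $w(q)\geq w$. If equality holds, then $x_1(q)=\dots=x_k(q)=0$.
\end{proposition}
\begin{proof}
Put $u=w(q)$ and suppose that $u<w$. Then, for some $j\leq k$, we have $u_j<w_j$ and $u_i=w_i$ for all $i<j$. The condition on levels gives $\lambda_i(u)\geq\lambda_i(w)=w_i$ for $i\leq j$. Extend the witness to a system of parameters near $q$. The constant function
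\[
1=(\partial_1\wedge\dots\wedge\partial_j)(x_1,\dots,x_j)
\]
is then a Jacobian whose degree at $u$ is at least $\sigma_j(w)-\sigma_j(u)>0$. This contradicts $u\in P(q)$. Finally, if $w\in P(q)$, then $\lambda_i(w)>0$ forces $x_i(q)=0$.
\end{proof}

\section{Weighted blow-ups and resolution}\label{sec:blow}

\subsection{Lifting witnesses}\label{subsec:blow}
Let $\cF$ be an admissible marked centre on $Y$, with weight $w$ of length $k$ and support $Z$. Let $d$ be the least common denominator of the $w_i$. Following \cite{QR21,Wlo22}, set
\[
\cR:=\bigoplus_{l\in\mathbb Z}\cF_{l/d}\,s^{-l}\subset\cO_Y[s^{\pm1}],\qquad B:=\Spec_Y\cR.
\]
The grading gives an action of $\Gm$ on $B$. The \textbf{vertex} $\bV\subset B$ is the zero locus of the summands with $l>0$. Let $BX\subset B$ be the schematic closure of $X\times\Gm$; its ideal is $\tilde\cI:=\cR\cap\cI[s^{\pm1}]$. The \textbf{weighted blow-up} and the \textbf{proper transform} are
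\[
\tilde Y:=[(B\setminus\bV)/\Gm]\qquad\text{and}\qquad\tilde X:=[(BX\setminus\bV)/\Gm].
\]
We use the standard facts that $\tilde Y$ is a Deligne--Mumford stack, that $\tilde Y\to Y$ is proper and an isomorphism over $Y\setminus Z$, and that $\tilde X$ and $\tilde Y$ commute with smooth base change; see \cite{QR21} or \cite[Section~3]{ATW24}.

Over $Y\setminus Z$, the scheme $B$ is $(Y\setminus Z)\times\Gm$. Over an open set $U$ on which $\cF=\cF(\mx,w)$, the algebra $\cR$ is generated by $s$ and the elements $\tilde x_i:=s^{-dw_i}x_i$, and
\[
\cR|_U=\cO_U[s,\tilde x_1,\dots,\tilde x_n]/(x_i-s^{dw_i}\tilde x_i:i\leq n).
\]
Indeed, the right-hand side is \'etale over $\Bbbk[s,\tilde x_1,\dots,\tilde x_n]$, by base change from $\mx:U\to\mathbb A^n$. So $s$ is not a zero divisor in it, and it embeds in $\cO_U[s^{\pm1}]$. Thus $(s,\tilde x_1,\dots,\tilde x_n)$ is a system of parameters on $B|_U$, in which $\bV=V(\tilde x_1,\dots,\tilde x_k)$. In particular, $B$ and $\tilde Y$ are smooth, of dimensions $n+1$ and $n$.

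\begin{proposition}\label{prop:lift}
In this situation, suppose that $x_1,\dots,x_k$ is a witness for $w$ on $U$. Then $\tilde x_1,\dots,\tilde x_k$ is a witness for $w$ on $B|_U$, with respect to $\tilde\cI$.
\end{proposition}
\begin{proof}
For a Jacobian $(g,\lambda)$ of $\cI$ on $U$, put $\tilde g:=s^{-d\lambda(w)}g$. It suffices to show that $(\tilde g,\lambda)$ is a Jacobian of $\tilde\cI$, with the same bound on its level. For $f\in\cI$, admissibility gives $s^{-d}f\in\tilde\cI$.

Now let $\xi$ be an $r$-vector field on $U$, and extend it $\Bbbk[s^{\pm1}]$-multilinearly. We have $\partial_i=s^{-dw_i}\partial/\partial\tilde x_i$, and any $r$ weights with distinct indices sum to at most $\sigma_r(w)$. Hence $\tilde\xi:=s^{d\sigma_r(w)}\xi$ is regular on $B|_U$. If $g=\xi(g_1,\dots,g_r)$ is formed by rule~(2), then $\tilde g=\tilde\xi(\tilde g_1,\dots,\tilde g_r)$, and the claim follows by induction.
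\end{proof}

\subsection{From witnesses to resolution}
In the course of proving Theorems~\ref{thm:A} and~\ref{thm:B}, we shall establish two further facts.
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} The associated centre at $p$ has weight $w(p)$.
\item\label{W2} Near each point of its support, the associated centre on $Y$ equals $\cF(\mx,w)$, where $x_1,\dots,x_k$ is a witness for $w$.
\end{enumerate}

By Theorem~\ref{thm:B}(iv), the invariant makes sense for a closed substack of a smooth Deligne--Mumford stack $\mathcal Y$, and can be computed on any smooth atlas. The associated centre on an \'etale atlas $Y\to\mathcal Y$ has equal pullbacks along the two projections from $Y\times_{\mathcal Y}Y$. It therefore descends to $\mathcal Y$, and so does its blow-up.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $q\in BX\setminus\bV$ lie over $p\in X$. If $p\notin Z$, then the pair $BX\subset B$ is $X\times\Gm\subset Y\times\Gm$ near $q$, so $\inv(q)=\inv(p)<\maxinv_X$. If $p\in Z$, then \ref{W2} and Proposition~\ref{prop:lift} show that $\tilde x_1,\dots,\tilde x_k$ is a witness for $w$ near $q$. These functions do not all vanish at $q$, so $w(q)>w$ by Proposition~\ref{prop:compare}. By \ref{W1}, we again have $\inv(q)<\maxinv_X$. Since $B\setminus\bV$ is a smooth atlas of $\tilde Y$, this proves the first assertion. It holds for stacks too, by passing to an \'etale atlas.

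Blowing up preserves the dimension of $Y$ and the pure codimension of $X$. The process therefore terminates by Theorem~\ref{thm:B}(i). Each centre lies in the singular locus by (ii), and the compatibility with smooth pullback is (iv).
\end{proof}

The further passage to non-embedded resolution, and from stacks to varieties, is carried out in \cite[Section~8]{ATW24}. We do not repeat it.

\section{The associated centre}\label{sec:local}

Fix $p\in X$. Throughout this section, $w:=w(p)$ and $k$ is its length.

\subsection{Existence and uniqueness}
\begin{lemma}[Tilting]\label{lem:tilt}
Let $0\leq j<k$, and let $\mx$ be a system centred at $p$ such that $\cF(\mx,w^{(j)})$ is admissible. Then there are $\alpha\in\Newt(\mx)$ and $l>j$ with $w^{(j)}\cdot\alpha=1$ and $\alpha_l>0$.
\end{lemma}
\begin{proof}
Admissibility need only be tested on the componentwise minimal elements of $\Newt(\mx)$, and by Dickson's lemma there are finitely many. If the conclusion fails, each of them either satisfies $w^{(j)}\cdot\alpha>1$ or has $\alpha_l=0$ for all $l>j$. Then $\cF(\mx,u)$ is still admissible for $u=(w_1,\dots,w_j,b,\dots,b)$, with $b>0$ slightly less than $w_{j+1}$. By Lemma~\ref{lem:P} we get $u\in P(p)$, which is impossible because $u<w$.
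\end{proof}

\begin{proposition}\label{prop:exist}
There is a system $\mx$ centred at $p$ such that $x_1,\dots,x_k$ is a witness for $w$ near $p$ and $\cF(\mx,w)$ is admissible.
\end{proposition}
\begin{proof}
The empty sequence is a $0$-witness. Suppose that $x_1,\dots,x_j$ is a $j$-witness near $p$. It is centred at $p$ because $w\in P(p)$. Complete it in any way to a system $\mx$ centred at $p$.

By \eqref{eq:partial} with $r=\min(l,j+1)$, the operator $\partial_l$ preserves Jacobians of level $\leq j+1$, and lowers their degree at $w$ by $w_r$. So for $f\in\cI_p$,
\begin{equation}\label{eq:degree}
\partial^\alpha f\text{ is a Jacobian of level $\leq j+1$ whose degree at $w$ is }1-w^{(j)}\cdot\alpha.
\end{equation}
Since $w\in P(p)$, it follows that $w^{(j)}\cdot\alpha\geq1$ on $\Newt(\mx)$. In other words, $\cF(\mx,w^{(j)})$ is admissible. If $j=k$, we are done.

If $j<k$, take $\alpha$ and $l$ from Lemma~\ref{lem:tilt}, and choose $f\in\cI_p$ with $\partial^\alpha f(p)\neq0$. By \eqref{eq:degree}, the function $y:=\partial^{\alpha-e_l}f$ is a Jacobian of level $\leq j+1$ whose degree at $w$ is $w_{j+1}$. As $\partial_ly(p)\neq0$ and $l>j$, the functions $x_1,\dots,x_j,y$ are parameters near $p$. They form a $(j+1)$-witness.
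\end{proof}

For each $j<k$, the equation $w^{(j)}\cdot\alpha=1$ in this proof is a relation
\begin{equation}\label{eq:relation}
\alpha_1w_1+\dots+\alpha_jw_j+Nw_{j+1}=1,\qquad\alpha_i\in\mathbb Z_{\geq0},\quad N\in\mathbb Z_{>0}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A} and of \ref{W1}]
By Lemma~\ref{lem:P}, every admissible centre at $p$ has weight at least $w$. Proposition~\ref{prop:exist} provides one, $\cF(\mx,w)$, of weight exactly $w$. Let $\cG$ be any admissible centre at $p$ of weight $w$. Since $x_1,\dots,x_k$ is a witness, Lemma~\ref{lem:P} gives $x_i\in\cG_{w_i}$ for $i\leq k$. Hence $\cG=\cF(\mx,w)$ by Corollary~\ref{cor:rigid}.

It remains to see that this centre is marked. We have $k\geq1$ because $\cI_p\neq0$. By \eqref{eq:relation}, the $w_i$ are rational and $w_1=1/N$ for an integer $N$. Let $d$ be their least common denominator. A common divisor $c>0$ of the $dw_i$ divides $d=N\cdot dw_1$. Then $d/c$ is also a common denominator, so $c=1$.
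\end{proof}

\subsection{Values of the invariant}
\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(i)} and \textup{(ii)}]
(i) Consider the weights in $\mathbb R^n$ that satisfy a relation \eqref{eq:relation} for each $j$ below their length. Once $w_1,\dots,w_j$ are fixed, the entry $w_{j+1}$ is either $0$ or of the form $c/N$, with $c>0$ taken from a finite set. These numbers contain no infinite strictly increasing sequence. So every non-decreasing sequence of such weights stabilises, one entry after another.

(ii) Let $\mathbf 1_m=(1,\dots,1,0,\dots,0)$ have length $m$. If $X$ is smooth at $p$, then $\cI_p$ is generated by $m$ parameters. They define an admissible centre of weight $\mathbf 1_m$ and are a witness for this weight, so $w=\mathbf 1_m$ by Lemma~\ref{lem:P} and Proposition~\ref{prop:compare}.

Conversely, suppose that $w\geq\mathbf 1_m$. Since $w_1\leq1$, we have $w_1=\dots=w_m=1$. In the steps $j<m$ of Proposition~\ref{prop:exist} we then have $\alpha=e_l$, so $x_1,\dots,x_m\in\cI_p$. The germ of $X$ is thus a closed subscheme of the smooth germ $V(x_1,\dots,x_m)$, of the same dimension. The two are equal, and $X$ is smooth at $p$.
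\end{proof}

\subsection{Recovering Method 1}\label{subsec:m1}
Let $\cF$ be the associated centre at $p$, and let $a_i=1/w_i$. Call parameters $x_1,\dots,x_j$, with $j\leq k$, \textbf{adapted} if $x_i\in\cF_{w_i}$ for all $i\leq j$. If $j=k$, the centre $(x_1^{a_1},\dots,x_j^{a_j})$ is $\cF$, by Corollary~\ref{cor:rigid}. If $j<k$, it is not admissible, since its weight is less than $w$. To compute $\cF$, it is therefore enough to extend adapted sequences until they become admissible.

Let $x_1,\dots,x_j$ be adapted, with $j<k$, and let $\mx$ be any system centred at $p$ that extends them. As in \cite{Bra25}, put
\[
\Delta(\alpha):=\sum_{i\leq j}\frac{\alpha_i}{a_i},\qquad\Xi(\alpha):=\frac{\sum_{i>j}\alpha_i}{1-\Delta(\alpha)}.
\]
When $\Delta(\alpha)<1$, the numbers $\Xi(\alpha)-a_{j+1}$ and $w^{(j)}\cdot\alpha-1$ have the same sign.

\begin{corollary}[Method 1]\label{cor:m1}
We have $a_{j+1}=\min\{\Xi(\alpha):\alpha\in\Newt(\mx),\ \Delta(\alpha)<1\}$. Let $\alpha$ be any minimiser, let $l>j$ satisfy $\alpha_l>0$, and let $f\in\cI_p$ satisfy $\partial^\alpha f(p)\neq0$. Then $x_1,\dots,x_j,\partial^{\alpha-e_l}f$ is adapted.
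\end{corollary}
\begin{proof}
By Corollary~\ref{cor:rigid}, the centre $\cF(\mx,w^{(j)})$ is admissible. So all these values of $\Xi$ are at least $a_{j+1}$, and Lemma~\ref{lem:tilt} shows that one equals $a_{j+1}$. For a minimiser, Corollary~\ref{cor:rigid} gives $\partial^{\alpha-e_l}f\in\cF_{w_{j+1}}$. The extended sequence consists of parameters because $\partial^\alpha f(p)\neq0$.
\end{proof}

\section{The global associated centre}\label{sec:global}

\subsection{Spreading out and pulling back}
\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(iii)} and of \ref{W2}]
For $p\in X$, take $\mx$ from Proposition~\ref{prop:exist}. Choose a neighbourhood $U_p$ on which $\mx$ is a system of parameters, $x_1,\dots,x_k$ is a witness for $w(p)$, and $\cI\subset\cF_1(\mx,w(p))$. By Proposition~\ref{prop:compare}, every $q\in X\cap U_p$ has $w(q)\geq w(p)$, with equality only on $V(x_1,\dots,x_k)$. Conversely, at a point $q\in V(x_1,\dots,x_k)$, the stalk of $\cF(\mx,w(p))$ is an admissible centre. So $q\in X$ and $w(q)=w(p)$, and this stalk is the associated centre at $q$ by Theorem~\ref{thm:A}.

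Thus $\inv$ is upper semicontinuous. It has a maximum because finitely many $U_p$ cover $X$, and the maximum locus $Z$ is closed. Consider the filtrations $\cF(\mx,w(p))$ on $U_p$ for $p\in Z$, together with the trivial filtration on $Y\setminus Z$. Each has the associated centre as its stalk at points of $Z$, and is trivial elsewhere. They therefore glue to the required centre.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(iv)}]
Let $\pi(p')=p$, and take $\mx$ as above. Since $\pi$ is smooth, $\pi^*\mx$ extends to a system centred at $p'$. Hence the $\partial_i$ lift near $p'$, and so does every $r$-vector field. Jacobians of $\cI$ therefore pull back to Jacobians of $\cI\cO_{Y'}$, with the same degrees and levels.

It follows that $\pi^*x_1,\dots,\pi^*x_k$ is a witness for $w(p)$, so $w(p')\geq w(p)$ by Proposition~\ref{prop:compare}. These parameters also define an admissible centre at $p'$ of weight $w(p)$, which must then be the associated centre. The global assertion follows by comparing stalks.
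\end{proof}

This completes the proof of the three theorems. We also obtain a formula for the centre that involves no choices.

\begin{corollary}\label{cor:formula}
Let $\cF$ be the associated centre on $Y$, and let $w$ be its weight. Then $\cF_t$ is locally generated by the products $g_1\cdots g_r$, with $r\geq0$, of Jacobians $(g_i,\lambda_i)$ such that $\sum_i\lambda_i(w)\geq t$.
\end{corollary}
\begin{proof}
At a point of $Z$, one inclusion is Lemma~\ref{lem:P} and the other is \ref{W2}. At any other point $q$, either $q\notin X$ or $w\notin P(q)$. In both cases some Jacobian with $\lambda(w)>0$ is a unit at $q$, so both ideals are $(1)$.
\end{proof}

\subsection{Recovering Method 2}
We return to the setting of \S\ref{subsec:m1} and take all ideals at $p$. Let $H_i=V(x_1,\dots,x_i)$ for $0\leq i\leq j$. For an ideal $\mathcal J$ on $H_i$, let $\cD^{\leq b}\mathcal J$ be the ideal generated by the derivatives on $H_i$, of order at most $b$, of its elements. Define
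\[
\cD[\beta_1]:=\cD^{\leq\beta_1}\cI,\qquad\cD[\beta_1,\dots,\beta_{i+1}]:=\cD^{\leq\beta_{i+1}}\bigl(\cD[\beta_1,\dots,\beta_i]|_{H_i}\bigr).
\]

\begin{corollary}[Method 2]\label{cor:m2}
We have
\[
a_{j+1}=\min\{\Xi(\beta):\beta\in\mathbb Z_{\geq0}^{j+1},\ \Delta(\beta)<1,\ \cD[\beta]=(1)\}.
\]
For any minimiser $\beta$, the ideal $\cD[\beta-e_{j+1}]$ contains an element of order one. If $y\in\cO_{Y,p}$ lifts any such element, then $x_1,\dots,x_j,y$ is adapted.
\end{corollary}
\begin{proof}
The vector fields on $H_i$ are generated by the $\partial_l$ with $l>i$. By Corollary~\ref{cor:rigid}, these map $\cF_t$ into $\cF_{t-w_{i+1}}$. Hence
\[
\cD[\beta]\subset\cF_{1-w^{(j)}\cdot\beta}\,\cO_{H_j}.
\]
So $\Xi(\beta)\geq a_{j+1}$ for every $\beta$ in the set above. If $\alpha$ is a minimiser in Corollary~\ref{cor:m1}, then $\beta=(\alpha_1,\dots,\alpha_j,\sum_{i>j}\alpha_i)$ gives equality, since $\cD[\beta]$ contains the unit $\partial^\alpha f|_{H_j}$.

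For any minimiser $\beta$, the ideal $\cD[\beta-e_{j+1}]$ lies in $\cF_{w_{j+1}}\cO_{H_j}$, so it is proper. Applying $\cD^{\leq1}$ to it gives $(1)$, so it contains an element of order one. A lift $y$ of such an element extends $x_1,\dots,x_j$ to a sequence of parameters, and lies in $\cF_{w_{j+1}}+(x_1,\dots,x_j)=\cF_{w_{j+1}}$.
\end{proof}

\subsection{An example}
\begin{example}[Whitney umbrella]
Let $\cI$ be generated by $f=x^2-y^2z$ on $\mathbb A^3$. The function $x=\frac12\partial_xf$ is a Jacobian of level $\leq1$ and degree $1-u_1$. We have $\partial_yg=(\partial_x\wedge\partial_y)(x,g)$, and similarly for $\partial_z$, so each of these operators adds $1-2u_1-u_2$ to the degree. Hence $y=-\frac12\partial_y\partial_zf$ and $z=-\frac12\partial_y^2f$ are Jacobians of level $\leq2$ and degree $3-4u_1-2u_2$. Thus $x,y,z$ is a witness for $w=(\frac12,\frac13,\frac13)$ on all of $\mathbb A^3$.

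The three determinants in Proposition~\ref{prop:compare} give the inequalities
\[
2u_1\geq1,\qquad6u_1+3u_2\geq4,\qquad10u_1+5u_2+u_3\geq7.
\]
They hold for every admissible centre, at every point and in all parameters, and they force $u\geq w$. The centre $(x^2,y^3,z^3)$ is admissible, so it is the associated centre. The equation of $BX$ is $\tilde x^2=\tilde y^2\tilde z$, and the same witness shows that the invariant is less than $(2,3,3)$ away from the vertex.
\end{example}

\section{Comparison with previous proofs}\label{sec:comparison}

The proofs in \cite{ATW24,Wlo22,Tem25} restrict a coefficient ideal or algebra to a hypersurface of maximal contact. They must relate admissibility on that hypersurface to admissibility on $Y$, show that a centre can be presented using a prescribed maximal contact element, and control the transform of the coefficient ideal. McQuillan \cite{McQ20} constructs the centre in the completed local ring and must then show that it is algebraic. None of these steps occurs above.

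The closest proof is that of \cite{Bra25}, which already avoids coefficient ideals. We keep its rule for choosing the next parameter, which is still a maximal contact element in substance. The rest changes as follows.
\begin{itemize}
\item The results on changing compatible parameters, and the chain rule estimate built on them \cite[\S\S1.2--1.3]{Bra25}, are replaced by Lemma~\ref{lem:ineq} and the identity \eqref{eq:partial}.
\item Semi-associated centres and $b$-completions \cite[\S\S3.1--3.2]{Bra25} are not needed. The weight $w(p)$ is defined before any parameter is chosen, so the recursion in Proposition~\ref{prop:exist} does not have to keep track of competing centres.
\item Semicontinuity, the behaviour under restriction, and the invariant of the normal cone each require an induction in \cite[\S\S3.5, 4.1]{Bra25}. The drop is then deduced from the closures of $\Gm$-orbits. Here Proposition~\ref{prop:compare} gives semicontinuity and the drop directly, and the other two results are not used.
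\item The numerical inequalities of \cite[Appendix~A]{Bra25} are replaced by the displayed inclusion in the proof of Corollary~\ref{cor:m2}.
\end{itemize}
The centres and the algorithm are those of the earlier papers, so we claim no gain in computational efficiency.

\end{document}
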